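# Continuous-Time Detector Design for Ruling Out Objective Quantum Jumps at Arbitrarily Low Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a driven atom in steady state whose fluorescence reaches a distant observer with efficiency $\eta$. Wiseman and Gambetta showed that switching between detectors can rule out every objective pure-state model of the atom's dynamics, and their test needs $\eta\gtrsim0.58$. The lowest threshold reported for any stationary open system is $0.37$, and diffusive detection cannot work at or below $1/2$. We prove that photon counting has no threshold. For every $\eta>0$, finitely many non-adaptive counters with constant weak local oscillators violate an explicit steering inequality. This holds for resonance fluorescence and for a broad class of multilevel atoms. We then determine the cost of loss for resonance fluorescence: the least number of detector settings is of order $\eta^{-3/2}$. The lower bound applies to arbitrary quantum measurements of the collected light.

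**Index Terms.** Quantum filtering, quantum trajectories, EPR steering, photon counting, continuous-time systems.

## I. Introduction

This paper concerns an atom that is observed continuously through a lossy optical channel. For a fixed detector, the conditional state of the atom follows from the quantum filtering equation [1]. Here the detector is the design variable. We seek a family of detectors whose conditional states cannot all be explained as partial knowledge of one underlying pure state. Loss works against this goal because it leaves the conditional states mixed. We ask how much loss can be tolerated, and how many detector settings it costs.

The motivation is an old question about quantum jumps. Bohr and Einstein regarded them as objective events, and quantum state diffusion [2] is a later objective model. Quantum trajectory theory instead makes the stochastic evolution depend on the distant detector. Wiseman and Gambetta [3] turned this disagreement into a test of EPR steering [4]. Their test for stationary resonance fluorescence works for $\eta\gtrsim0.58$ when both detectors have efficiency $\eta$. Daryanoosh and Wiseman [5] proved that diffusive detection with $\eta\le1/2$ fails for every system. They also found adaptive jump schemes, for a qubit coupled to two baths, with a numerically computed threshold of about $0.37$. Diffusive tests were studied further in [6], and resonance fluorescence was revisited in [7]. These works leave open whether jump detection has any positive threshold. To our knowledge, $0.37$ is the lowest value reported.

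Loss tolerance is better understood when the entangled state can be prepared at will. A test with $N$ settings requires $\eta>1/N$ [3], [8], and this bound is attained with pure entangled states [8], [9]. Displaced photodetection remains incompatible under arbitrary loss [10]. Nguyen and Luoma [11] observed that pure conditional states can force a hidden ensemble to have infinite mass; see also [12]. Our achievability proofs are a quantitative form of that observation. These earlier results do not apply directly, because a stationary atom is entangled with the lost light and its conditional states are mixed. Our converse uses spherical caps, as do the hidden-state models in [13], [14].

### A. Contributions

1. We prove that the critical efficiency is zero for every atom satisfying Assumption 1 below, including the atom of [3]. Constant local oscillators suffice, and linearly ramped ones need only $O(\eta^{-2})$ settings (Theorem 1).
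2. For resonance fluorescence, we construct $O(\eta^{-3/2})$ two-outcome measurements that rule out all objective models (Theorem 2).
3. We bound the purity that any measurement of the collected light can produce (Lemma 3). From this bound we build a hidden-state model for any $c\eta^{-3/2}$ measurements, which shows that the exponent $3/2$ is optimal (Theorem 2).

### B. Notation

The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the master equation and may change between lines. We write $\|\cdot\|$ for the operator or vector norm and $\|\cdot\|_1$ for the trace norm. We set $\mathcal J[L]X=LXL^\dagger$, $\psi_g=\langle g|\psi\rangle$ and $X_{ee}=\langle e|X|e\rangle$. For $z\in\mathbb C$, let
$$\ell_z=\langle e|-z\langle g| .$$
For a finite measure $\nu$ on pure states, let $\mathsf b(\nu)=\int|\psi\rangle\langle\psi|\,d\nu$.

## II. Problem Formulation

### A. System description

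The atom has finite dimension and obeys the master equation
$$\dot\rho=\mathcal L\rho=G\rho+\rho G^\dagger+\sum_k\mathcal J[L_k]\rho,\qquad G=-iH-\tfrac12\sum_kL_k^\dagger L_k .\tag{1}$$

**Assumption 1.** There are orthonormal vectors $|g\rangle,|e\rangle$ such that $L_0=\sigma:=|g\rangle\langle e|$, and $L_k|g\rangle=0$ and $\langle e|L_k=0$ for all $k$. Equation (1) has a stationary state $\bar\rho$ with $\bar\rho_{ee}>0$.

The assumption allows any Hamiltonian and any spontaneous decays from a set of excited levels to a set of ground levels. It covers fluorescing two-level, V and $\Lambda$ atoms. We write $U(s)=e^{sG}$, which is a contraction for $s\ge0$. We choose the phase of $|e\rangle$ so that $\omega:=\langle e|G|g\rangle\ge0$.

The atom starts in $\bar\rho$. A fraction $\eta$ of the light emitted in channel $L_0$ during $[0,T]$ reaches Alice, and all other light is lost. Alice does not act on the atom. Bob measures the atom at time $T$.

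One option for Alice is to add a local oscillator of amplitude $\sqrt\eta\,\beta(t)$ and count photons. A click then acts by $\eta\mathcal J[\sigma+\beta]\,dt$, and the evolution between clicks is generated by
$$\mathcal L-\eta\mathcal J[\sigma+\beta].\tag{2}$$
Both operations are completely positive, and averaging over records gives (1). See [1], [5].

### B. Criterion for detector dependence

Alice chooses a setting $x\in\{1,\dots,N\}$. Each setting is a positive operator-valued measure $\{E_{a|x}\}_a$ on her light with finitely many outcomes. This includes adaptive monitoring followed by binning of the record, as in [3]. Let $X_{a|x}$ be the unnormalized atomic state at time $T$ for outcome $a$, so that $\sum_aX_{a|x}=\bar\rho$.

A *hidden-state model* is a family of nonnegative measures $\nu_{a|x}$ on pure states such that
$$\mathsf b(\nu_{a|x})=X_{a|x},\qquad\sum_a\nu_{a|x}=\mu\quad\text{for all }x,\tag{3}$$
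where $\mu$ is a probability measure that does not depend on $x$.

Suppose that the atom always has a pure state whose law is independent of the distant detector. Then (3) holds, with $\nu_{a|x}$ the joint law of that state and Alice's outcome. Failure of (3) therefore rules out every objective pure-state dynamical model [3].

### C. Problem setup

Let $N^\star(\eta)$ be the least $N$ for which some $T$ and some $N$ measurements admit no hidden-state model. Set $N^\star(\eta)=\infty$ if there is no such $N$. We ask whether $N^\star(\eta)$ is finite for every $\eta>0$, and how fast it grows as $\eta\to0$.

**Remark 1.** The operators $X_{a|x}$ are not renormalized, and runs without a click count as outcomes. No fair-sampling assumption is made.

## III. Steering Condition

All our tests use one linear inequality. For $z\in\mathbb C$ and $r>0$, associate with the open disc $D(z,r)$ the observable
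$$W(z,r)=|g\rangle\langle g|-r^{-2}\ell_z^\dagger\ell_z .$$

**Lemma 1.** Assign discs $D(z_{a|x},r_{a|x})$ to some of the outcomes, so that discs belonging to different settings are disjoint. If a hidden-state model exists, then
$$\mathcal S:=\sum_{x,a}\operatorname{Tr}\big[W(z_{a|x},r_{a|x})X_{a|x}\big]\le1,\tag{4}$$
where the sum runs over the outcomes that have a disc.

*Proof.* For a unit vector $\psi$,
$$\langle\psi|W(z,r)|\psi\rangle=|\psi_g|^2-r^{-2}|\psi_e-z\psi_g|^2 .$$
This is at most one, and it is positive only if $\psi_g\ne0$ and $\psi_e/\psi_g\in D(z,r)$. Let $\Gamma_x$ be the set of $\psi$ for which $\psi_e/\psi_g$ lies in a disc of setting $x$. By (3), that setting contributes at most $\mu(\Gamma_x)$. The sets $\Gamma_x$ are disjoint. ∎

We will also use a simple packing fact, obtained from a square grid of spacing $2r$:

**(P)** The set $\{|z|\le b\}$ contains the centers of $\lceil b^2/(8r^2)\rceil$ disjoint open discs of radius $r$.

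## IV. Photon Counting: Multilevel Case

This section shows that ordinary photon counting suffices at every efficiency.

**Theorem 1.** Under Assumption 1, the following statements hold for every $\eta\in(0,1]$ and $T\ge1$.

(i) Inequality (4) is violated by at most $e^{C/\eta}$ counting schemes with constant local oscillators. Neither the schemes nor the value of $\mathcal S$ depends on $T$.

(ii) Inequality (4) is violated by at most $C\eta^{-2}$ counting schemes whose local oscillators are ramped linearly just before time $T$.

In both cases Alice uses only the time of her last click.

*Proof.* Section IV-A estimates the state after a click. Sections IV-B and IV-C deduce (i) and (ii). ∎

Part (i) fits the protocol of [3] exactly, since Bob may stop at a time that Alice does not know in advance.

### A. State after a click

A click with a weak oscillator $\beta$ moves the atom a distance of order $|\beta|$ from $|g\rangle$. The uncertainty in its position is only of order $|\beta|^2$, because
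$$\ell_\beta(\sigma+\beta)=-\beta^2\langle g| .$$
The next lemma shows that this precision survives for a time of order $|\beta|$.

Let $\eta Y(s)\,ds$ be the unnormalized state at time $T$ on the event that the last click occurred at time $T-s$, within $ds$. We call $s$ the *age* of the click.

**Lemma 2.** There are constants $b_0\in(0,1]$ and $R>0$ with the following property. Let $0<b\le b_0$, and suppose that $|\beta(\cdot)|\le(1+\omega)b$ on $[T-b,T]$. If $0\le s\le b$ and $|z-\beta(T-s)-\omega s|\le\omega b^2$, then
$$\operatorname{Tr}\big[W(z,Rb^2)Y(s)\big]\ge\bar\rho_{ee}/4 .\tag{5}$$

*Proof.* Write $\beta=\beta(T-s)$. Summed over the earlier records, the state just before the click is $\bar\rho$. Thus $Y(s)$ is obtained from $Y_0=\mathcal J[\sigma+\beta]\bar\rho$ by running (2) for time $s$. In particular, $Y(s)=\bar\rho_{ee}|g\rangle\langle g|+O(b)$, so $Y(s)_{gg}\ge\bar\rho_{ee}/2$ for small $b_0$. It remains to show that
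$$\ell_zY(s)\ell_z^\dagger\le Cb^4,\tag{6}$$
since (5) then holds with $R^2=4C/\bar\rho_{ee}$.

Adding the records with further clicks gives
$$Y(s)\preceq e^{s\mathcal L}Y_0=U(s)Y_0U(s)^\dagger+Z,$$
where
$$Z=\sum_k\int_0^s\mathcal J[U(u)L_k]\,e^{(s-u)\mathcal L}Y_0\,du .$$

For the first term, note that $z=O(b)$ and $\ell_zU(s)=\langle e|+O(b)$. Moreover,
$$\ell_zU(s)|g\rangle=\omega s-z+O(b^2)=-\beta+O(b^2).$$
Hence
$$\ell_zU(s)(\sigma+\beta)=\big(\ell_zU(s)|g\rangle\big)\langle e|+\beta\,\ell_zU(s)=O(b^2).$$
The first term therefore contributes $O(b^4)$ to (6).

For the second term, $L_k\sigma=0$ gives $L_kU(u)(\sigma+\beta)=O(b)$ for $u\le b$. Since $e^{s\mathcal L}$ preserves the trace,
$$\operatorname{Tr}Z=\sum_k\int_0^s\operatorname{Tr}\big(\mathcal J[L_kU(u)(\sigma+\beta)]\bar\rho\big)\,du=O(b^3).$$
Because $\langle e|L_k=0$, each integrand in the definition of $Z$ is a positive operator whose range consists of vectors $U(u)v$ with $v_e=0$. These vectors satisfy $|\ell_zU(u)v|\le Cb\|U(u)v\|$. Thus $\ell_zZ\ell_z^\dagger\le Cb^2\operatorname{Tr}Z=O(b^5)$, which proves (6). ∎

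### B. Constant local oscillators

Fix an integer $n_0\ge\max\{4R,1/b_0\}$. Setting $x$ uses the constant amplitude
$$\beta=ib_x,\qquad b_x=\frac1{n_0x}.$$
For $j=0,\dots,n_0x-1$, Alice reports $j$ if the age of her last click lies in $[jb_x^2,(j+1)b_x^2)$. These intervals partition $[0,b_x)$. Otherwise she reports a null outcome.

Assign the disc $D(ib_x+\omega jb_x^2,\,Rb_x^2)$ to outcome $j$. For $x<x'$,
$$b_x-b_{x'}\ge\frac{1}{n_0x(x+1)}\ge\frac{n_0}{2}b_x^2\ge Rb_x^2+Rb_{x'}^2 .$$
Discs of different settings are therefore disjoint. Integrating (5) over the age gives
$$\mathcal S\ge\frac{\eta\bar\rho_{ee}}4\sum_{x=1}^Nb_x>\frac{\eta\bar\rho_{ee}}{4n_0}\log N .$$
Taking $N=\lceil\exp(4n_0/(\eta\bar\rho_{ee}))\rceil$ proves (i).

### C. Ramped local oscillators

By (P), there are $N=\lceil1/(8R^2b^2)\rceil$ disjoint discs $D(z_x,Rb^2)$ with $|z_x|\le b$. Setting $x$ uses
$$\beta(T-s)=z_x-\omega s,\qquad 0\le s\le b .$$
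The ramp cancels the drift caused by the drive, so all clicks in this interval lead to the same disc. Assign $D(z_x,Rb^2)$ to the event that such a click occurs. By (5),
$$\mathcal S\ge\frac{N\eta b\,\bar\rho_{ee}}4\ge\frac{\eta\bar\rho_{ee}}{32R^2b}.$$
This exceeds one for $b=c\eta$ with $c$ small, which proves (ii).

## V. Optimal Number of Settings: Two-Level Case

We now specialize to resonance fluorescence with Rabi frequency $2\omega>0$ and detuning $\Delta$. The only jump operator is $\sigma$. In the basis $(g,e)$,
$$G=\begin{pmatrix}0&-\omega\\ \omega&-\kappa\end{pmatrix},\qquad\kappa=\tfrac12+i\Delta .$$
The stationary state satisfies $\bar\rho_{ee}=\omega^2/(|\kappa|^2+2\omega^2)$ and $\det\bar\rho=\bar\rho_{ee}^2$. Its smaller eigenvalue $\lambda$ is therefore positive.

**Theorem 2.** For every $\omega>0$ and $\Delta\in\mathbb R$ there are constants $c,C>0$ such that
$$c\,\eta^{-3/2}\le N^\star(\eta)\le C\,\eta^{-3/2}\qquad\text{for all }\eta\in(0,1].$$
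The upper bound is attained with two-outcome measurements for every $T\ge1$. The lower bound holds for arbitrary measurements, uniformly in $T$.

**Remark 2.** The exponent can be read off as follows. A photon is collected during the last $t$ units of time with probability of order $\eta t$. It can place the atom within distance $t$ of $|g\rangle$, with an uncertainty $t^{5/2}$ caused by lost photons. This gives $t^{-3}$ distinguishable targets. Their total weight exceeds one when $t$ is of order $\sqrt\eta$, and then $t^{-3}$ is of order $\eta^{-3/2}$.

The proof occupies the rest of this section.

### A. Emission amplitudes

Consider the window $[T-t,T]$, and label each emission in it by its age. For $\mathbf s=\{s_1<\dots<s_n\}\subset[0,t]$, define
$$K(\mathbf s)=U(s_1)\,\sigma\,U(s_2-s_1)\cdots\sigma\,U(t-s_n),\qquad K(\emptyset)=U(t).$$
Let $\Psi^-$ purify the joint state of the atom and Alice's light at time $T-t$. We use the standard photon-number expansion of the output field [1], [15], followed by a beam splitter of transmissivity $\eta$. It says that the purified state $\Psi$ at time $T$ has amplitude
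$$\eta^{|\mathbf u|/2}(1-\eta)^{|\mathbf l|/2}\,K(\mathbf u\cup\mathbf l)\Psi^-\tag{7}$$
on the configuration with collected photons $\mathbf u$ and lost photons $\mathbf l$ in the window. The set of $n$-point configurations has volume $t^n/n!$.

Since $G|g\rangle=\omega|e\rangle$, we have $|\langle e|U(s)|g\rangle|\le\omega s$. Hence, for $|\mathbf s|=n\ge1$,
$$\begin{gathered}\|K(\mathbf s)\|\le(\omega t)^{n-1},\qquad\|\langle e|K(\mathbf s)\|\le(\omega t)^n,\\ \|\ell_zK(\mathbf s)\|\le(|z|+\omega t)(\omega t)^{n-1}.\end{gathered}\tag{8}$$

### B. Proof of the upper bound

Let $t\le1$ be small and let $|z|\le t$. Set
$$\beta=z+\frac{\kappa z^2}{2\omega}.$$
Let $h$ be the polynomial of degree at most two with
$$\int_0^th(s)\,ds=1,\qquad\int_0^tsh(s)\,ds=0,\qquad\int_0^ts^2h(s)\,ds=-\frac{z^2}{\omega^2}.$$
After rescaling to $[0,1]$, this is a fixed invertible linear system with bounded right-hand side. Thus $|h|\le C/t$ on $[0,t]$.

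Alice ignores the light before the window. On the light in the window, she measures the projector onto the unit vector $\varphi$ defined by
$$\langle\varphi|=\mathcal N^{-1/2}\Big(\sqrt\eta\,\beta\,\langle\mathrm{vac}|+\int_0^th(s)\langle s|\,ds\Big).$$
Here $|s\rangle$ denotes one photon of age $s$, and $\mathcal N=\eta|\beta|^2+\int_0^t|h|^2\,ds\le C/t$. By (7), success leaves the atom in the unnormalized state
$$X_z=\frac\eta{\mathcal N}\sum_{n\ge0}(1-\eta)^n\int_{|\mathbf l|=n}M_{\mathbf l}\,\bar\rho\,M_{\mathbf l}^\dagger\,d\mathbf l,$$
where
$$M_{\mathbf l}=\beta K(\mathbf l)+\int_0^th(s)K(\mathbf l\cup\{s\})\,ds .$$

First consider $\mathbf l=\emptyset$. We have
$$U(s)\sigma U(-s)=\sigma+s[G,\sigma]+\tfrac12s^2[G,[G,\sigma]]+O(s^3),$$
and direct multiplication gives
$$[G,[G,\sigma]]=\begin{pmatrix}-\kappa\omega&\kappa^2-2\omega^2\\-2\omega^2&\kappa\omega\end{pmatrix}.$$
The choices of $h$ and $\beta$ therefore yield
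$$M_\emptyset U(-t)=\begin{pmatrix}z+O(t^2)&1+O(t^2)\\ z^2&z\end{pmatrix}+O(t^3).$$
Since $\ell_z=(-z,1)$, it follows that $\ell_zM_\emptyset=O(t^3)$. Also $M_\emptyset=\sigma+O(t)$.

For $|\mathbf l|=n\ge1$, (8) gives $\|\ell_zM_{\mathbf l}\|\le Ct^2(\omega t)^{n-1}$. Summing over $n$, we obtain for small $t$
$$\ell_zX_z\ell_z^\dagger\le\frac\eta{\mathcal N}\,Ct^5,\qquad(X_z)_{gg}\ge\frac\eta{\mathcal N}\,\frac{\bar\rho_{ee}}2 .$$
Thus, for a sufficiently large constant $R'$,
$$\operatorname{Tr}\big[W(z,R't^{5/2})X_z\big]\ge\frac{\eta\bar\rho_{ee}}{4\mathcal N}\ge c\,\eta t .$$

By (P), we can choose $N=\lceil t^{-3}/(8R'^2)\rceil$ values of $z$ whose discs are disjoint. These settings give $\mathcal S\ge c\eta/t^2$. Taking $t$ to be a sufficiently small constant multiple of $\sqrt\eta$ gives $\mathcal S\ge2$ with $N\le C\eta^{-3/2}$. Lemma 1 completes the proof of the upper bound.

### C. Limits on the conditional states

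Fix an arbitrary measurement $\{E_a\}$, and omit outcomes of probability zero. Write
$$p_a=\operatorname{Tr}X_a,\qquad\rho_a=X_a/p_a .$$
Let $\epsilon_a\le1/2$ be the smaller eigenvalue of $\rho_a$, with unit eigenvector $\chi_a$. Let $\theta_a=|\langle g|\chi_a\rangle|$. This is also the modulus of the $e$-component of the other eigenvector, so it measures the distance of that eigenvector from $|g\rangle$.

By stationarity, an experiment of duration $T$ is equivalent to a longer one in which Alice ignores the earliest light. We may therefore use a window of any length $t$.

Split $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the component with no collected photon in the window. For any vector $\Xi$, write $\|\Xi\|_a=\|E_a^{1/2}\Xi\|$, so that $\sum_a\|\Xi\|_a^2=\|\Xi\|^2$.

Let $\tau_a$ be the reduced atomic operator of $E_a^{1/2}(\Psi^-\otimes|\mathrm{vac}\rangle)$, where the vacuum is that of Alice's light in the window. Then $\sum_a\operatorname{Tr}\tau_a=1$. The operators $K(\mathbf l)$ commute with $E_a^{1/2}$. By (7), the reduced atomic operator of $E_a^{1/2}\Psi_0$ is therefore
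$$\mathcal E_t\tau_a=\sum_{n\ge0}(1-\eta)^n\int_{|\mathbf l|=n}K(\mathbf l)\tau_aK(\mathbf l)^\dagger\,d\mathbf l,\qquad\mathcal E_t=e^{t(\mathcal L-\eta\mathcal J[\sigma])}.\tag{9}$$

**Lemma 3.** There are constants $c_0\le1/8$, $C_0$ and $t_*\le1/2$ such that, for all $\eta\le1/2$, all $0<t\le t_*$ and every measurement,
$$\sum_{a:\ \epsilon_a<c_0t(t+\theta_a)^4}p_a\le C_0\,\eta t .$$

*Proof.* We bound the impurity using only the component with exactly one lost photon in the window. Let $Q$ project onto that component. It commutes with all operators of Alice and of the atom.

*Step 1: Effect of one lost photon.* We claim that, for small $t$ and all $\chi,v\in\mathbb C^2$,
$$\int_0^t|\langle\chi|K(\{s\})|v\rangle|^2ds\ge c\,t\,\big(|\chi_g|^2+t^2|\chi_e|^2\big)\big(|v_e|^2+t^2|v_g|^2\big).\tag{10}$$
By homogeneity, assume that $\alpha=(\bar\chi_g,t\bar\chi_e)$ and $\gamma=(v_e,tv_g)$ are unit vectors. With $s=ty$,
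$$\begin{aligned}\langle\chi|K(\{s\})|v\rangle&=\langle\chi|U(s)|g\rangle\,\langle e|U(t-s)|v\rangle\\&=(\alpha_1+\omega y\alpha_2)\big(\gamma_1+\omega(1-y)\gamma_2\big)+O(t).\end{aligned}$$
The product on the last line is a nonzero polynomial in $y$. By compactness, its $L^2[0,1]$ norm is bounded below uniformly in $\alpha$ and $\gamma$. This proves (10) for $t\le t_*$, with $t_*$ small.

*Step 2: Discarding outcomes.* For an $n$-point configuration, the squared coefficients in (7) with $\mathbf u\neq\emptyset$ sum to $1-(1-\eta)^n\le n\eta$. Only $n\ge2$ contributes to $Q\Psi_1$. Thus (8) gives
$$\begin{aligned}\|\Psi_1\|^2&\le C\eta t,&\|\langle e|\Psi_1\|^2&\le C\eta t^3,\\ \|Q\Psi_1\|^2&\le C\eta t^4,&\|\langle e|Q\Psi_1\|^2&\le C\eta t^6 .\end{aligned}$$
Define
$$d_a=\|\Psi_1\|_a^2+t^{-2}\|\langle e|\Psi_1\|_a^2+t^{-3}\|Q\Psi_1\|_a^2+t^{-5}\|\langle e|Q\Psi_1\|_a^2 .$$
Then $\sum_ad_a\le C\eta t$. For any $\delta\in(0,1/2]$, the outcomes with $d_a>\delta^2p_a$ have total probability at most $C\eta t/\delta^2$. It suffices to prove $\epsilon_a\ge c_0t(t+\theta_a)^4$ for the other outcomes, with a suitable constant $\delta$.

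*Step 3: Remaining outcomes.* Suppose that $d_a\le\delta^2p_a$, and put
$$w_a=(\tau_a)_{ee}+t^2(\tau_a)_{gg}.$$
We have $\sqrt{p_a}\le\|\Psi_0\|_a+\delta\sqrt{p_a}$ and $\|\Psi_0\|_a^2\le\operatorname{Tr}\tau_a$. Hence
$$t^2p_a\le4t^2\operatorname{Tr}\tau_a\le4w_a .$$
Equations (8) and (9) give $(\mathcal E_t\tau_a)_{ee}\le Cw_a$. Therefore
$$\tfrac12\theta_a^2p_a\le(X_a)_{ee}\le2(\mathcal E_t\tau_a)_{ee}+2\delta^2t^2p_a\le Cw_a .$$
Together, these bounds give $w_a\ge c(t+\theta_a)^2p_a$, with $c$ independent of $\delta$.

Apply (10) to $\chi_a$ and to the spectral decomposition of $\tau_a$. Since $1-\eta\ge1/2$ and $\theta_a^2+t^2(1-\theta_a^2)\ge(t+\theta_a)^2/4$, we obtain
$$\begin{aligned}\|\langle\chi_a|Q\Psi_0\|_a^2&=(1-\eta)\int_0^t\langle\chi_a|K(\{s\})\tau_aK(\{s\})^\dagger|\chi_a\rangle\,ds\\&\ge c_1^2\,t\,(t+\theta_a)^4p_a ,\end{aligned}$$
with $c_1>0$ independent of $\delta$. On the other hand,
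$$\begin{aligned}\|\langle\chi_a|Q\Psi_1\|_a&\le\theta_a\|Q\Psi_1\|_a+\|\langle e|Q\Psi_1\|_a\\&\le\delta\sqrt{p_a}\,t^{3/2}(\theta_a+t)\le\delta\sqrt{tp_a}\,(t+\theta_a)^2 .\end{aligned}$$
Choose $\delta=\min\{1/2,c_1/2\}$. The triangle inequality gives
$$\epsilon_ap_a=\|\langle\chi_a|\Psi\|_a^2\ge\|\langle\chi_a|Q\Psi\|_a^2\ge\tfrac14c_1^2\,t\,(t+\theta_a)^4p_a .$$
The lemma follows with $c_0=\min\{c_1^2/4,1/8\}$. ∎

The next lemma shows that most outcomes carry little information about the atom.

**Lemma 4.** Every measurement satisfies $\sum_ap_a\|\rho_a-\bar\rho\|_1\le C\eta^{1/4}$.

*Proof.* The semigroup $\mathcal E_t$ loses trace at rate at most $\eta$, so $\|\Psi_1\|^2\le\eta t$ for every $t$. Measurement and partial trace contract the trace norm. Hence
$$\sum_a\|X_a-\mathcal E_t\tau_a\|_1\le\big\||\Psi\rangle\langle\Psi|-|\Psi_0\rangle\langle\Psi_0|\big\|_1\le2\sqrt{\eta t}.$$
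The operator $e^{t\mathcal L}\tau_a-\mathcal E_t\tau_a$ is positive and has trace at most $\eta t\operatorname{Tr}\tau_a$.

The matrix of the Bloch equations is an antisymmetric matrix minus $\operatorname{diag}(1/2,1/2,1)$. Thus
$$\|e^{t\mathcal L}\tau_a-\bar\rho\operatorname{Tr}\tau_a\|_1\le2e^{-t/2}\operatorname{Tr}\tau_a .$$
Combining these estimates gives
$$\sum_a\|X_a-\bar\rho\operatorname{Tr}\tau_a\|_1\le2\sqrt{\eta t}+\eta t+2e^{-t/2}.$$
Replacing $\operatorname{Tr}\tau_a$ by $p_a$ at most doubles the bound. Now take $t=\eta^{-1/2}$. ∎

### D. Proof of the lower bound

Fix $N$ arbitrary measurements. We will construct the measures in (3), suppressing the setting $x$ when it is clear. Call an outcome *regular* if $\|\rho_a-\bar\rho\|\le\lambda/10$, and *exceptional* otherwise. By Lemma 4, the exceptional outcomes of each setting have probability at most $C\eta^{1/4}$.

*1) Exceptional outcomes.* Let $m$ be the unitarily invariant probability measure on pure states. Under $m$, the variable $|\langle\chi|\psi\rangle|^2$ is uniform on $[0,1]$ for every unit vector $\chi$. For an exceptional outcome, define
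$$d\nu_a=\frac{p_a}{2\epsilon_a}\,\mathbf 1\big\{|\langle\chi_a|\psi\rangle|^2\le2\epsilon_a\big\}\,dm .\tag{11}$$
If $\epsilon_a=0$, take instead the point mass of weight $p_a$ at $\rho_a$. In either case, $\nu_a$ has mass $p_a$ and $\mathsf b(\nu_a)=X_a$.

We seek a single measure $\mu_*$ of small mass that dominates $\sum_{a\text{ exceptional}}\nu_{a|x}$ for every $x$. Define $t_a\ge0$ by
$$\epsilon_a=c_0t_a(t_a+\theta_a)^4 .$$
Lemma 3 says that the outcomes with $t_a<t$ have probability at most $C_0\eta t$, for every $t\le t_*$. Set $t_0=A\sqrt\eta$, where the constant $A$ will be chosen below. Assume that $\eta\le1/2$ and $t_0\le t_*$. We divide the exceptional outcomes into three cases.

- **Case A: $t_a<t_0$.** Let $\mu_A$ be the sum of the measures $\nu_{a|x}$ over these outcomes and over all $N$ settings. Its mass is at most $C_0N\eta t_0$.

- **Case B: $t_0\le t_a<t_*$.** If $\psi$ lies in the cap (11), then $|\psi_e|\le\theta_a+\sqrt{2\epsilon_a}$. Since $c_0\le1/8$ and $t_a+\theta_a\le2$, we also have $\sqrt{2\epsilon_a}\le t_a+\theta_a$. Thus $t_a+|\psi_e|\le2(t_a+\theta_a)$, and
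$$\frac{d\nu_a}{dm}(\psi)\le\frac{8p_a}{c_0\,t_a\,(t_a+|\psi_e|)^4}.$$
Within one setting, the Case B outcomes with $2^jt_0\le t_a<2^{j+1}t_0$ have probability at most $C_0\eta\,2^{j+1}t_0$. For every setting, the sum of the Case B measures is therefore dominated by
$$d\mu_B=\frac{16C_0\eta}{c_0}\sum_{j\ge0}\frac{dm}{(2^jt_0+|\psi_e|)^4}.$$
We have
$$\int\frac{dm}{(t+|\psi_e|)^4}=\int_0^1\frac{2y\,dy}{(t+y)^4}\le\frac1{3t^2}.$$
Hence $\mu_B$ has mass at most $8C_0\eta/(c_0t_0^2)$.

- **Case C: $t_a\ge t_*$.** Here $\epsilon_a\ge c_0t_*^5$. For every setting, the sum of these measures is dominated by $\mu_C=C\eta^{1/4}m$.

The measure $\mu_*=\mu_A+\mu_B+\mu_C$ has the required domination property. Its mass is at most
$$C_0AN\eta^{3/2}+\frac{8C_0}{c_0A^2}+C\eta^{1/4}.$$
Choose $A$ so that the second term is at most $\lambda/60$. Then choose $\eta_0\le1/2$ so that $A\sqrt{\eta_0}\le t_*$ and the third term is at most $\lambda/60$ for $\eta\le\eta_0$. If
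$$\eta\le\eta_0\qquad\text{and}\qquad N\le\frac{\lambda}{60C_0A}\,\eta^{-3/2},\tag{12}$$
then $\mu_*$ has mass at most $\lambda/20$.

*2) Regular outcomes.* For Hermitian $X$, put $Y=\bar\rho^{-1/2}X\bar\rho^{-1/2}$. Let $\Lambda(X)$ be the image of the signed measure
$$\big(6\langle\psi|Y|\psi\rangle-2\operatorname{Tr}Y\big)\,\|\bar\rho^{1/2}\psi\|^2\,dm$$
under the map $\psi\mapsto\bar\rho^{1/2}\psi/\|\bar\rho^{1/2}\psi\|$. The map $\Lambda$ is linear. The identities
$$\int|\psi\rangle\langle\psi|\,dm=\frac I2,\qquad\int\langle\psi|Y|\psi\rangle\,|\psi\rangle\langle\psi|\,dm=\frac{Y+(\operatorname{Tr}Y)I}6$$
show that $\mathsf b(\Lambda(X))=X$. If $\|X-\bar\rho\|\le\lambda/5$, then $\|Y-I\|\le1/5$, and so $\Lambda(X)$ is nonnegative.

For setting $x$, the unused part of $\mu_*$ is
$$\zeta_x=\mu_*-\sum_{a\text{ exceptional}}\nu_{a|x}\ \ge0 .$$
Let $q_x$ be the total probability of the regular outcomes. Under (12), we have $q_x\ge1-\lambda/20\ge1/2$ and $\|\mathsf b(\zeta_x)\|\le\lambda/20$. For a regular outcome, define
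$$\nu_{a|x}=p_{a|x}\left[\frac{\zeta_x}{q_x}+\Lambda\Big(\rho_{a|x}-\frac{\mathsf b(\zeta_x)}{q_x}\Big)\right].$$
The argument of $\Lambda$ lies within $\lambda/10+\lambda/10$ of $\bar\rho$. Hence $\nu_{a|x}\ge0$. By construction, $\mathsf b(\nu_{a|x})=X_{a|x}$. Summing over all outcomes gives
$$\sum_a\nu_{a|x}=\mu_*+\Lambda\big(\bar\rho-\mathsf b(\mu_*)\big).$$
This measure does not depend on $x$, and its mass is $\operatorname{Tr}\bar\rho=1$.

Thus a hidden-state model exists whenever (12) holds. For $\eta>\eta_0$, the lower bound follows from $N^\star(\eta)\ge1$ after decreasing $c$. This completes the proof of Theorem 2. ∎

**Remark 3.** The violations are delicate at low efficiency. In Section V-B, the observables have norm $O(\eta^{-5/2})$ and $\mathcal S\ge2$. The violation therefore survives trace-norm errors of size $c\eta^4$ in each operator $X_z$, including errors caused by dark counts. The theorems remove the efficiency threshold in principle, but we do not claim that these tests are practical at small $\eta$.

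## VI. Future Work

We have shown that loss alone never prevents a stationary test of objective quantum jumps for the atoms in Assumption 1. For resonance fluorescence, the required number of settings has order $\eta^{-3/2}$. Several questions remain.

1. Unmonitored dephasing and thermal excitation violate Assumption 1. The dependence of the critical efficiency on their rates should be determined. This includes the two-bath qubit of [5].
2. The optimal measurements in Section V-B select a temporal mode. For counting with a local oscillator alone, our bounds leave a gap between $\eta^{-3/2}$ and $\eta^{-2}$. The optimal exponent for multilevel atoms is also unknown.
3. We have not optimized the constants or the number of experimental runs. Both matter for tests at currently available efficiencies.
4. The lower bound concerns tests in which Bob measures the atom once and the hidden states are constrained only by (3). Tests that exploit further dynamical constraints may need fewer settings.
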